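# Minimal surfaces of genus zero with infinitely many ends in $\mathbb R^2\times\mathbb S^1$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Properly embedded minimal surfaces of genus zero are classified in $\mathbb R^3$ [MPR] and in $\mathbb T^2\times\mathbb R$ [LM]. In $\mathbb R^2\times\mathbb S^1$, those with finitely many Scherk-type ends are Karcher's saddle towers [PT]. With infinitely many ends, a classification is known only for doubly periodic surfaces [R1]. Mazet, Rodríguez and Traizet [MRT] constructed examples which are not doubly periodic; they have bounded curvature and exactly one limit end. In this paper we study the converse of their theorem. We prove:

**Theorem 1.** *A properly embedded minimal surface in $\mathbb R^2\times\mathbb S^1$, of any genus, has at most two limit ends.*

**Theorem 2.** *Let $M\subset\mathbb R^2\times\mathbb S^1$ be a properly embedded minimal surface with bounded curvature, genus zero and infinitely many ends. Then one of the following holds.*

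1. *$M$ has two limit ends and lifts to a KMR example.*
2. *$M$ has one limit end and lifts to a doubly periodic Scherk surface.*
3. *$M$ has one limit end. Its other ends are of Scherk type, and their directions are the consecutive edges of a tower domain $\Omega$. If moreover $M$ has a horizontal plane of symmetry, then $M$ is congruent to the surface $M_\Omega$ of [MRT].*

We recall the examples. The KMR examples (Toroidal Halfplane Layers) are the properly embedded doubly periodic minimal surfaces with genus one and finitely many parallel ends in the quotient [PRT]. The doubly periodic Scherk surfaces are the non-flat ones with genus zero in the quotient [LM]. Both give genus zero surfaces in $\mathbb R^2\times\mathbb S^1$ when we divide only by the period of an end.

**Definition 1.** A *tower domain* is an unbounded convex domain $\Omega\subset\mathbb R^2$ bounded by a connected polygonal line with unit edges. We exclude half-planes, and domains bounded by two parallel half-lines and a single edge.

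By [MRT, Proposition 1], a tower domain carries a unique minimal graph, up to vertical translation, with values $\pm\infty$ alternately on the edges and bounded conjugate function. Its conjugate surface extends by reflection to $M_\Omega$, which has period $(0,0,2)$.

Theorem 2 shows that the existence theorem of [MRT] is sharp. A surface with their other properties automatically has exactly one limit end. Their list of domains cannot be enlarged, and their surfaces are the only ones with a horizontal symmetry plane. Theorem 1 is also sharp: there are examples of every finite genus with one or two limit ends [HMR, MT]. In contrast, any finite number of limit ends occurs in $\mathbb H^2\times\mathbb R$ [R2].

Two questions remain open here. We do not prove that the symmetry plane in item 3 always exists, nor that bounded curvature follows from the other hypotheses.

In Section 3 we prove Theorem 1, using stable barriers and a variant of a superharmonic function from [CKMR]. Section 4 treats two limit ends. The idea of deforming the Gauss map by an integrable flow comes from the work of Meeks, Pérez and Ros on the Riemann examples [MPR]. Their Shiffman function is unbounded at Scherk-type ends, so we use the Calogero–Degasperis–Fokas equation [CD] instead. Section 5 treats one limit end, and Section 6 the symmetric case.

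## 2. Preliminaries

We write $\mathcal N=\mathbb R^3/\mathbb ZT$, with $T=(0,0,2)$, and $r=|(x_1,x_2)|$. Surfaces are connected, and genus zero means homeomorphic to a plane domain. A *wedge* is the product of a planar sector with $\mathbb S^1$. A *Scherk-type end* is asymptotic to the product of a ray with $\mathbb S^1$; its *direction* is the unit vector of that ray.

By the strong half-space theorem [HM], disjoint properly embedded minimal surfaces in $\mathbb R^3$ are planes. So a non-flat $M\subset\mathcal N$ has a connected lift $\widetilde M$, and $M$ separates $\mathcal N$ if it is orientable.

**Lemma 1** ([MR1]). *A properly embedded minimal end of finite total curvature in $\mathcal N$ is either of Scherk type, or planar, catenoidal or helicoidal. In the latter cases it is a multigraph $x_3=f(x_1,x_2)$ over the exterior of a disk, with $\nabla f=p+O(r^{-1})$ for a constant $p$, and $\nabla^2f=O(r^{-2})$.*

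**Lemma 2** ([MR2]). *A complete injectively immersed minimal surface in $\mathbb R^3$ with $|K|\le\kappa^2$ is proper and has an embedded tubular neighborhood of radius $1/\kappa$. In particular there is $\delta_0(\kappa)>0$ such that two of its points at distance $d<\delta_0$ are joined in the surface by a path of length at most $2d$.*

Let $M\subset\mathcal N$ be non-flat with bounded curvature. Lemma 2 has three consequences.

- The area of $M\cap\{r\le R\}$ is $O(R^2)$.
- Sequences of translates of $M$ subconverge smoothly, with multiplicity one. The limits are properly embedded and possibly disconnected.
- Scherk-type ends with the same direction have asymptotic planes at least $\delta_0$ apart.

**Lemma 3.** *Let $M$ be as above, and let $\gamma$ be a path going to infinity in $\mathcal N$. Suppose that, for all $P_n\in\gamma$ going to infinity, every limit of $M-P_n$ contains a flat vertical cylinder through the origin. Then $\gamma$ is asymptotic to an annular end of $M$. If $\gamma\subset M$, it is eventually contained in that end.*

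*Proof.* Each far point of $\gamma$ is close to an annulus in $M$ which is a small graph over a long piece of a flat cylinder. By Lemma 2, the annuli of nearby points overlap in a subannulus. Their union is the required end. ∎

We also need the KdV hierarchy [D]. Define homogeneous differential polynomials in $u$ by
$$L_0=1,\qquad L_{j+1}'=L_j'''-4uL_j'-2u'L_j .$$
If $u$ has weight 2 and differentiation has weight 1, then $L_j$ has weight $2j$. For $j\ge1$, its term of highest order is $-2u^{(2j-2)}$, and its coefficient of $u^j$ is $(-1)^j\binom{2j}{j}\neq0$. The $L_j$ are gradients of conserved quantities of the KdV equation, so
$$u_t=u'''-6uu'\quad\Longrightarrow\quad (L_j)_t=L_j'''-6uL_j'. \tag{1}$$

**Lemma 4** ([GW, §4]). *Let $u$ be a complex-valued analytic periodic function on a line. Suppose $\psi''=(u+\lambda)\psi$ has two independent Floquet solutions for all but finitely many $\lambda\in\mathbb C$. Then, for some $n\ge1$ and constants $c_j$,*
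$$E(u):=L_n(u)+\sum_{j<n}c_jL_j(u)=0 .$$

## 3. The number of limit ends

**Lemma 5.** *Let $V\subset\mathcal N$ be a properly embedded minimal surface with compact boundary. Then $V$ has finitely many ends in each of the following cases:*

(i) *$V$ lies in a wedge of angle less than $\pi$;*

(ii) *$V$ is disjoint from an end $A$ as in Lemma 1 which is not of Scherk type.*

*Proof.* (i) Choose two independent horizontal linear functions which are comparable to $r$ far out in the wedge. Each is proper and harmonic on $V$, so its flux through high level sets is constant. Its Dirichlet energy on $\{r\le R\}$ is therefore $O(R)$. Since $|\nabla x_1|^2+|\nabla x_2|^2\ge1$, the area of $V\cap\{r\le R\}$ is $O(R)$. By monotonicity each end contributes at least $cR$ for large $R$, with $c$ universal.

(ii) For large $r$, let $v\in(0,2)$ be the vertical distance down to $A$. Its level sets are minimal and its Hessian is $O(r^{-2})$. Let $\rho^2=r^2+(p\cdot(x_1,x_2))^2$. On the limit plane of $A$, the function $\log\rho$ is harmonic and $\Delta\rho^{-1}=\rho^{-3}$.

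The tangent plane of $V$ makes an angle $O(|\nabla v|)$ with the level set of $v$. That level set makes an angle $O(r^{-1})$ with the limit plane. Taking traces of Hessians gives, on $V$,
$$|\Delta v|\le \frac{C|\nabla v|}{r^{2}},\qquad \Delta\log\rho\le \frac{C|\nabla v|}{r^{2}}+\frac C{r^{3}},\qquad \Delta\frac1\rho\ge\frac1{2\rho^{3}}-\frac{C|\nabla v|}{r^{3}} .$$
For $C_1$ large, the proper function $F=\log\rho-v^2-C_1/\rho$ thus satisfies $\Delta F\le-|\nabla v|^2$ outside a compact set. By the divergence theorem, $\int|\nabla v|^2<\infty$ and $\int_{\{F=t\}}|\nabla F|$ is bounded.

Since $|\nabla F|^2+|\nabla v|^2\ge cr^{-2}$, the area of $V\cap\{R\le r\le3R\}$ is $O(R^2)$. On the other hand, over a far disk of radius $R/2$, each component of the complement of $A$ lifts isometrically to $\mathbb R^3$. By monotonicity each end contributes at least $cR^2$. ∎

**Proposition 1.** *Let $M\subset\mathcal N$ be an orientable properly embedded minimal surface. Suppose a compact 1-manifold $\gamma$ divides $M$ into two connected parts $V,V'$, each containing a limit end. Then there is a horizontal unit vector $w$ such that $x\cdot w$ is bounded below on $V$ and above on $V'$.*

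*Proof.* Let $W^\pm$ be the closures of the two sides of $M$. Solve the Plateau problem in $W^\pm$ for the boundaries of an exhaustion of $V$, and take a limit [MY]. This gives properly embedded, two-sided, area minimizing surfaces $\Sigma^\pm\subset W^\pm$ with boundary $\gamma$, such that $\Sigma^\pm\cup V$ bounds a region of $W^\pm$. Being stable, they have finite total curvature [F].

Their interiors miss $M$: otherwise, by the maximum principle, they would contain $V$ or $V'$. Hence $\Sigma^+\cup\Sigma^-$ separates $V$ from $V'$. By Lemma 5(ii) all its ends are of Scherk type. They cut the exterior of a compact set into sectors whose angles add up to $2\pi$, and no sector meets both $V$ and $V'$.

By Lemma 5(i), a sector containing a limit end has angle at least $\pi$. So two sectors have angle $\pi$ and the others have angle $0$. The proposition follows. ∎

*Proof of Theorem 1.* Replacing $T$ by $2T$ does not decrease the number of limit ends, so we may assume that $M$ is orientable. For a limit end $e$, Lemma 5(i) shows that there is at most one horizontal unit vector $w(e)$ with $x\cdot w(e)$ bounded below near $e$. By Proposition 1, $w(e)=-w(e')$ for any two distinct limit ends. This is impossible for three of them. ∎

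From now on $M$ satisfies the hypotheses of Theorem 2.

**Proposition 2.** *$M$ is conformally $\mathbb C\setminus Z$ (one limit end) or $\mathbb C^*\setminus Z$ (two limit ends). The set $Z$ is infinite and discrete, and its points are Scherk-type ends. In the first case, if $x_1$ extends subharmonically to $\mathbb C$, then $x_1\le C(1+|z|)^m$ for some $m$.*

*Proof.* Quadratic area growth makes $M$ recurrent. So $M$ is conformally the sphere minus a compact set of zero capacity, which is its space of ends. Theorem 1 gives the first assertion.

The energy of $\log r$ on $\{1\le r\le R\}$ is $O(\log R)$. So $\{r\ge R\}$ has capacity $O(1/\log R)$ relative to a fixed disk. By Grötzsch's theorem, if a continuum on which $r\ge R$ joins a point $z$ to an end $p$, then $R\le C\operatorname{dist}(z,p)^{-m}$ in the spherical metric. The maximum principle provides such continua for $r$ near an isolated end, and for a subharmonic $x_1$ near $\infty$. This proves the last assertion.

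It also shows that $\partial x_1$ and $\partial x_2$ are meromorphic at an isolated end. By conformality so is $\partial x_3$. The end has finite total curvature, and it is of Scherk type by Lemma 5(ii). ∎

## 4. Surfaces with two limit ends

In this section we rescale so that $T=(0,0,\pi)$. Let $S$ be $\mathbb C$ or a cylinder $\mathbb C/i\ell\mathbb Z$. Let $g$ be meromorphic on $S$, with set of zeros and poles $Z$. It defines a possibly multivalued complete minimal immersion $X$ of $S\setminus Z$ by
$$x_1=\operatorname{Re}z,\qquad dy=\tfrac12\big(\overline{dz/g}-g\,dz\big),\qquad y=x_2+ix_3. \tag{2}$$
The metric is $\frac12(|g|+|g|^{-1})|dz|\ge|dz|$. With $g^\#=|g'|/(1+|g|^2)$, we have
$$|K|^{1/2}=\frac{4g^\#}{|g|+|g|^{-1}}\le2g^\#.$$

**Definition 2.** We call $g$ *admissible* if:

(a) $g'=\pm1$ at each zero and $(1/g)'=\pm1$ at each pole;

(b) $g^\#$ is bounded;

(c) $X$ is well defined and injective as a map into $\mathcal N$.

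Condition (a) says that the points of $Z$ are Scherk-type ends, with period $\pm T$ and flux $\pm\pi e_2$. The *top* ends, with direction $e_2$, are those where $g'=-1$ or $(1/g)'=1$. The others are the *bottom* ends.

If our surface $M$ has the form (2), then $g$ is admissible. Only (b) needs proof. If it failed, Zalcman's lemma would give a nonconstant limit of $g(z_n+\varepsilon_n\zeta)$ with $\varepsilon_n\to0$, and $K$ would be unbounded.

Suppose $M$ has two limit ends. By Proposition 1, after a rotation $x_1$ is bounded below near one of them and above near the other. It is bounded on each annular end, since we may place that end on either side of $\gamma$. So $x_1$ extends harmonically to $\mathbb C^*$, and equals $c\log|\zeta|$ plus a constant. Thus $M$ has the form (2) on a cylinder, and item 1 of Theorem 2 follows from the next proposition.

**Proposition 3.** *If $g$ is admissible on a cylinder and $Z$ is infinite, then $g$ is an elliptic function and $X$ lifts to a KMR example.*

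We first need a compactness lemma.

**Lemma 6.** *Let $g_n$ be admissible on $S$, nonconstant if $S=\mathbb C$, with $g_n^\#\le\kappa$. A subsequence converges to some $g\not\equiv0,\infty$ satisfying (a) and (b). If $S$ is a cylinder, $g$ is admissible.*

*Proof.* The family is normal by Marty's theorem. Suppose $g_n\to\infty$; the case $g_n\to0$ is the same. By (a), a fixed disk $D$ about $0$ contains no point of $Z$ for large $n$. The lift of $X_n(D)$ is a nearly flat graph over larger and larger disks in a plane $x_1=\text{const}$. So it passes within $o(1)$ of $X_n(0)+T$, at intrinsic distance $\pi+o(1)$ from $X_n(0)$. Lemma 2 then gives a loop in $D$ with period $T$, which is impossible.

Conditions (a) and (b) pass to the limit, and so do the periods. On a cylinder, if $X(z)=X(z')$, then by Lemma 2 the intrinsic distance between $X_n(z)$ and $X_n(z')$ tends to $0$. Hence $z=z'$. ∎

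Applying the lemma to translates, we obtain, with constants depending only on $S$ and $\kappa$:

$(*)$ *The points of $Z$ are at least $4\delta$ apart, for some $\delta>0$. For each $\varepsilon>0$, both $g$ and $1/g$ are bounded at distance at least $\varepsilon$ from $Z$.*

Define
$$h_\pm=\frac{g'\pm(1+g^2)}{2g},\qquad u=h_+^2-h_+'.$$
By (a), $h_+$ is holomorphic at top ends and $h_-$ at bottom ends. At a bottom end $p$, a Laurent expansion gives $h_+=\pm(z-p)^{-1}+O(z-p)$.

*Proof of Proposition 3.*

**Claim 1.** *$u$ satisfies an equation $E(u)=0$ as in Lemma 4.*

Write $h=h_+$. Where $h$ has residue $-1$, $u$ is holomorphic. Where it has residue $1$, $h^2+h'$ is holomorphic. For $\lambda\ne0$, the map $\chi\mapsto\chi'-h\chi$ sends the solutions of $\chi''=(h^2+h'+\lambda)\chi$ bijectively to those of
$$\psi''=(u+\lambda)\psi. \tag{3}$$
So all solutions of (3) are meromorphic on $\mathbb C$.

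Consider the monodromy $\psi\mapsto\psi(\cdot+i\ell)$. It can fail to be diagonalizable only at periodic or antiperiodic eigenvalues on a fixed pole-free circle $\operatorname{Re}z=\text{const}$. These form a discrete set at bounded distance from the positive real axis. It therefore suffices to treat $\lambda=k^2$, with $|\operatorname{Im}k|\le1$ and $\operatorname{Re}k$ large.

By $(*)$, $u$ is bounded on some path $z(s)=s+i\eta(s)$, $s\in\mathbb R$, with $|\eta'|\le1$. It is also uniformly bounded on a sequence of circles $\operatorname{Re}z=s_j$, with $s_j\to\pm\infty$ as $j\to\pm\infty$.

In the variables $k\psi\pm\psi'$, equation (3) is an $O(1/|k|)$ perturbation of the system $\operatorname{diag}(k,-k)$. Along the path, $\operatorname{Re}(kz'(s))\ge\operatorname{Re}k-1$, so the system has an exponential dichotomy. Thus there are independent solutions $\psi_\pm$ such that $(\psi_\pm,\psi_\pm')\to0$ as $s\to\pm\infty$. For any solution not proportional to $\psi_\pm$, this pair tends to infinity as $s\to\pm\infty$.

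By Gronwall's inequality on the circles, $\psi_\pm(\cdot+i\ell)$ and its derivative tend to $0$ at $z(s_j)$ as $j\to\pm\infty$. Hence $\psi_+$ and $\psi_-$ are Floquet solutions. Lemma 4 and analytic continuation prove the claim.

Fix this $E$. Let $\mathcal K$ be the set of all admissible functions on $S$ for which $E(u)=0$. It is invariant under translations.

**Claim 2.** *The spherical derivative is uniformly bounded on $\mathcal K$. Hence $\mathcal K$ is compact, by Lemma 6.*

Suppose $g_j\in\mathcal K$ and $\kappa_j=\sup g_j^\#\to\infty$. Choose $z_j$ with $g_j^\#(z_j)\ge\kappa_j/2$. Then $g_j(z_j+\zeta/\kappa_j)$ subconverges to a nonconstant meromorphic function $G$ on $\mathbb C$.

Consider a loop around a zero or pole of $G$. For the surfaces $\kappa_jX_j$, its period and flux lie in $\kappa_j\mathbb ZT$ and $\kappa_j\pi\mathbb Ze_2$. They converge, so they eventually vanish. Thus $G$ defines a complete minimal immersion of a plane domain into $\mathbb R^3$, with bounded curvature and zero flux. By Lemma 2 it is injective, as in Lemma 6, and proper.

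The non-flat properly embedded minimal planar domains are the helicoid, the catenoid and the Riemann examples [MPR]. Only the helicoid has zero flux. So $G$ has no zeros or poles, and $G=e^{\alpha\zeta+\beta}$ with $\alpha\ne0$.

It follows that $\kappa_j^{-2}u_j(z_j+\zeta/\kappa_j)\to\alpha^2/4$. Dividing $E(u_j)=0$ by $\kappa_j^{2n}$ gives $L_n(\alpha^2/4)=0$. This is false, and the claim is proven.

Now let $q=\log g$ and consider, for complex $t$, the equation
$$q_t=q'''-\tfrac12q'^3-6\cosh^2(q)\,q'. \tag{4}$$
It is invariant under $g\mapsto1/g$. As we check in the appendix, it implies, for $h=h_\pm$,
$$h_t=h'''-6h^2h',\qquad g_t=2gh''\mp2(g^2-1)h'-(2h^2+4)g', \tag{5}$$
$$g_t=\Big(g\big(q''-\tfrac12q'^2\big)-\tfrac12g^3-3g+\tfrac3{2g}\Big)'. \tag{6}$$
By Miura's transformation, $u$ then solves the KdV equation.

**Claim 3.** *There is $t_0>0$ such that each $g\in\mathcal K$ is the initial value of a solution $g^t\in\mathcal K$ of (4), meromorphic in $(z,t)$ for $|t|<t_0$.*

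The equation $E=0$ expresses $g^{(2n)}$ as a polynomial in $g^{\pm1},g',\dots,g^{(2n-1)}$. By (1), the flow satisfies $E_t=E'''-6uE'$. Hence $\partial_z$ and (4) induce commuting holomorphic vector fields on the jet space $\mathbb C^*\times\mathbb C^{2n-1}$.

Let $U=\{\operatorname{dist}(\cdot,Z)\ge\delta\}$. By $(*)$, the jets of $g$ at points of $U$ lie in a compact set independent of $g\in\mathcal K$. Flowing them defines $g^t$ on $U$ for a uniform time. It solves (4) and $E=0$, and $g^t=g+O(|t|)$ uniformly.

Let $p$ be a zero of $g$. Choose $h=h_\pm$ holomorphic on the disk $|z-p|\le2\delta$. By (5), each Taylor coefficient of $g^t$ in $t$ is a polynomial in $g$, $h$ and their $z$-derivatives. So it extends holomorphically to the disk. By the maximum principle the Taylor series converges there, and $g^t$ has exactly one zero in the disk for small $t$. At poles we argue with $1/g$.

By (6) and its analogue for $1/g$, the periods of $g^tdz$ and $dz/g^t$ do not depend on $t$. So $g^t$ satisfies (a) and (b), and its immersion into $\mathcal N$ is well defined.

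It remains to prove injectivity. The map
$$\Phi=(x_1,e^{2y}):S\to\mathbb R\times(\mathbb C\cup\{\infty\})$$
is a smooth immersion of the whole cylinder. Indeed, near $p\in Z$, $e^{2y}$ is a nonvanishing smooth multiple of $(z-p)^{\pm1}$ or of its conjugate. For $g\in\mathcal K$, $\Phi$ is injective, because ends with the same direction have different values of $x_1$.

Suppose injectivity fails for $g_j^{t_j}$, with $g_j\in\mathcal K$ and $t_j\to0$. After translation, it fails on the circle $\operatorname{Re}z=0$. A subsequence of $g_j^{t_j}$ converges to an element of $\mathcal K$. So the normalized maps $\Phi_j$ converge in $C^1$ to an embedding on $|\operatorname{Re}z|\le1$. This contradiction proves the claim.

Since $t_0$ is uniform and $g^t$ is determined by its Taylor series, the monodromy theorem defines $g^t\in\mathcal K$ for all $t\in\mathbb C$. Its zeros and poles are entire functions $p(t)$, and any two of them stay $4\delta$ apart. By Liouville's theorem their differences are constant. So at $t=0$ they all have the same velocity $c$.

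The function $(g_t+cg')/g$ is then holomorphic on $S$, and bounded by $(*)$. Hence it is constant. The constant is $0$, because the residues of $g$ and $1/g$ do not vary.

Regard $B=q'^2$ locally as a function of $q$. The equation $q_t+cq'=0$ becomes linear:
$$B_{qq}-B=6\cosh2q+6-2c.$$
Solving it, we get
$$g'^2=g^4+a_3g^3+a_2g^2+a_1g+1 .$$
If the quartic had a multiple root, $g$ would be rational in $z$ or in an exponential, and $Z$ would be finite on the cylinder. So $g$ is elliptic.

A period $\omega$ of $g$ with $\operatorname{Re}\omega\ne0$ gives a translation of the surface independent of $T$. The quotient is a properly embedded torus with finitely many parallel Scherk-type ends. By [PRT] it is a KMR example. ∎

## 5. Surfaces with one limit end

Now $M=\mathbb C\setminus Z$. We call *gap* a component of the complement of the projection of $M$ to $\mathbb R^2$.

Gaps are convex. Indeed, if two sides of a triangle lie in a gap, so does the triangle. Otherwise, after enlarging the triangle slightly, a horizontal linear function would have an interior maximum on the part of $M$ above it. By the half-space theorem, no gap contains a line.

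**Lemma 7.** *The annular ends can be labeled counterclockwise as $A_j$, $j\in\mathbb Z$, so that $A_j$ and $A_{j+1}$ are asymptotic to the two branches of the boundary of a gap $C_j$. Their directions $d_j$ turn monotonically through a total angle at most $\pi$.*

*Proof.* Let $A$ be an annular end. By Lemma 2, a half-strip on the left of $A$ lies in a gap $C$. One branch of $\partial C$ is asymptotic to $A$.

Translate by points going to infinity on the other branch. By convexity, $C$ subconverges to a strip or a half-plane whose boundary passes through the origin. The limit of $M$ has a point above the origin and avoids this region. By the maximum principle it contains the vertical cylinder over that boundary line. By Lemma 3, the second branch is asymptotic to an annular end, which we call the successor of $A$. Predecessors are obtained in the same way.

The successor map has no finite cycle, since $M$ has infinitely many ends. It has only one orbit. Indeed, two ends from different orbits would bound two sectors, each with infinitely many ends, and there would be two limit ends.

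Finally, for $j<k$, the sector from $A_k$ counterclockwise to $A_j$ contains infinitely many ends. By Lemma 5(i) its angle is at least $\pi$. ∎

**Proposition 4.** *If all the $d_j$ are equal, $M$ lifts to a doubly periodic Scherk surface.*

*Proof.* Say $d_j=e_2$. Then $x_1$ extends harmonically to $\mathbb C$. Its values $a_j$ at the punctures are monotone and $\delta_0$-separated.

We claim that $\{x_1>s\}\subset\mathbb C$ is connected for every $s$. Suppose it has two components. On each, $x_1$ is unbounded, since $\mathbb C$ is parabolic. Choose regular values $s_n\to\infty$ at distance at least $\delta_0/4$ from all the $a_j$. Choose components $\Gamma_n,\Gamma_n'$ of $\{x_1=s_n\}$, one in each of the two sets.

These curves are proper and noncompact. On them $x_2$ is bounded above, because the ray $\{x_1=s_n,\ x_2\gg0\}$ lies in a gap. So $x_2\to-\infty$ at their ends. Assume the maximum of $x_2$ on $\Gamma_n'$, attained at $P_n'$, is the smaller of the two maxima. Then some $P_n\in\Gamma_n$ lies on the vertical circle through $P_n'$.

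The intrinsic distance from $P_n$ to $P_n'$ is at least $s_n-s$. So a limit of $M-P_n'$ is disconnected, hence flat. The curve $\Gamma_n'$ has a vertical tangent at $P_n'$, so the component through the origin is a vertical cylinder.

Therefore $M$ contains a simple closed curve with period $T$ on which $x_1=s_n+o(1)$. By the maximum principle, the disk it bounds in $\mathbb C$ contains no puncture. Its period is then zero, a contradiction.

In the same way $\{x_1<s\}$ is connected. A level set of $x_1$ contains no cycle, so each one is a single line without critical points. Hence $x_1$ is the real part of an injective entire function, and we may assume $x_1=\operatorname{Re}z$.

After rescaling, $M$ has the form (2) on $S=\mathbb C$, with only top ends. So $h_+$ is entire. It is bounded by $(*)$, hence constant. The equation $g'=2h_+g-1-g^2$, with $Z$ infinite, shows that $g$ is a Möbius function of an exponential.

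The period of this exponential has nonzero real part, since the $a_j$ are distinct. So $M$ is doubly periodic with quotient of genus zero, and [LM] applies. ∎

**Proposition 5.** *If the $d_j$ are not all equal, they are the consecutive edges of a tower domain $\Omega$.*

*Proof.* Suppose not. By Lemma 7, the polygonal line with edges $d_j$ either folds onto a half-line, or consists of two parallel half-lines and one edge. So we may assume $d_j=e_2$ for $j<0$, $d_j=-e_2$ for $j>0$, and $d_0\cdot e_1\le0$.

Then $x_1$ is bounded below near the limit end, and extends harmonically to every puncture except possibly $p_0$. It follows that $x_1=c\log|z-p_0|$ plus a constant, and $c>0$ since $M$ is not flat.

Thus $M$ has the form (2) on a cylinder, with $Z$ infinite but contained in a half-cylinder. This contradicts Proposition 3. ∎

## 6. Surfaces with a horizontal symmetry plane

To finish the proof of Theorem 2, it remains to show the following.

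**Proposition 6.** *Let $M$ be as in Proposition 5. If $M$ is symmetric about $\{x_3=0\}$, then it is congruent to $M_\Omega$.*

*Proof.* We may assume that the symmetry is $z\mapsto\bar z$. Every Scherk-type end crosses the fixed planes $x_3=0$ and $x_3=1$. So all the punctures are real, and we may assume $0<x_3<1$ on the upper half-plane $H$.

Relabel the punctures $p_k$ in increasing order, with directions $d_k$. We do not yet know that this order agrees with that of Lemma 7. On the intervals $I_k=(p_k,p_{k+1})$, $x_3$ takes values $\tau_k$, alternately $0$ and $1$.

Let $Y=(x_1^*,x_2^*):H\to\mathbb R^2$ be the conjugate of $(x_1,x_2)$. It equals a constant $P_k$ on $I_k$, and $P_k-P_{k-1}=d_k$. By Lemma 7 we may assume $d_k\cdot e_1\le0$ for all $k$. Let $N$ be the unit normal.

**Claim 4.** *$N\ne\pm e_1$ on $H$.*

We must show that $L=2\,\partial x_1/\partial z$ has no zero in $H$. The function $x_1$ is subharmonic on $\mathbb C$, and has finite order by Proposition 2. So $L$ is real, and its poles are real and simple with positive residues. Hadamard's representation gives $|L|\le C(1+|z|)^m/|\operatorname{Im}z|$ for some $m$.

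We use the Levin–Ostrovskii factorization [L, Ch. VII]. Choose one zero of $L$ between any two consecutive poles. There is a real meromorphic function $\mu$ with exactly these interlacing zeros and poles, and with $\operatorname{Im}\mu>0$ on $H$. It satisfies $|\mu|\ge c\operatorname{Im}z/(1+|z|)^2$ on $H$. Hence $L/\mu$ is a real entire function, bounded by a power of $1+|z|$ divided by $|\operatorname{Im}z|^2$. So it is a polynomial.

Suppose $L$ has a zero in $H$. This polynomial then has degree at least two. So $|L|\ge c|z|$ far out in each sector $\varepsilon<\arg z<\pi-\varepsilon$.

In such a sector $\partial x_3/\partial z=O(1/|z|)$, because $x_3$ is bounded. Conformality gives $2\,\partial x_2/\partial z=\pm iL+O(|z|^{-3})$. So one of $x_1\pm ix_2$ differs by a bounded amount from a primitive $W$ of $L$.

The $d_k$ are not all equal, so some gap contains a sector of angle $\alpha>0$. Hence $W$ omits a sector of angle $\alpha$. The Schwarz–Pick lemma gives
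$$|W|\le C|z|^{(2\pi-\alpha)/(\pi-2\varepsilon)}$$
in smaller sectors. For small $\varepsilon$ the exponent is less than $2$. By Cauchy's estimate, this contradicts $|L|\ge c|z|$.

**Claim 5.** *$N$ is nowhere horizontal on $H$.*

Suppose $N(z_0)$ is horizontal. It lies on an open horizontal half-circle with endpoints $\pm e_1$, which we parametrize by $\theta\in(0,\pi)$. Take a maximal lift $\gamma(\theta)\subset H$ of this half-circle through $z_0$. By Claim 4, $\gamma$ leaves every compact subset of $H$ at both ends.

The path $\gamma$ cannot tend to $\infty$. Indeed, $N$ converges along $\gamma$, so limits of translates would be flat and vertical. By Lemma 3, $\gamma$ would then end at a puncture. Since the Gauss map is meromorphic on $\mathbb C$, $\gamma$ therefore has two real endpoints. They lie in the closures of some $I_k$ and $I_l$.

Let $\tau(\theta)=x_3(\gamma(\theta))\in(0,1)$. We have $dX^*=N\times dX$, for a suitable orientation. Along $\gamma$ this gives $dY=e(\theta)\,d\tau$, where $e=N\times e_3$ runs over a half-circle from $e(0)=\pm e_2$ to $-e(0)$. Hence
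$$d\big(Y-(\tau-\tfrac12)e\big)=-(\tau-\tfrac12)\,e'\,d\theta. \tag{7}$$

At the first endpoint, $Y-(\tau-\frac12)e$ tends to $P_k-(\tau_k-\frac12)e$. This also holds if the endpoint is a puncture $p$, because $Y-x_3\,N(p)\times e_3$ is continuous at $p$. The same applies at the other endpoint. So (7) remains valid on $[0,\pi]$ if we extend $(Y,\tau)$ by the constants $(P_k,\tau_k)$ and $(P_l,\tau_l)$. Integrating,
$$P_l-P_k+(\tau_k+\tau_l-1)\,e(0)=-\int_0^\pi(\tau-\tfrac12)\,e'\,d\theta .$$

The right-hand side has norm less than $1$. Indeed, $\int_0^\pi|e'\cdot w|\,d\theta=2$ for every horizontal unit vector $w$, and $|\tau-\frac12|\le\frac12$ with strict inequality on an interval.

On the left, the last term is $0$ if $l-k$ is odd, and $\pm e_2$ if $l-k$ is even. So, up to sign, the left-hand side is a sum of an odd number of unit vectors in the half-plane $x_1\le0$. By Lemma 8 in the appendix, its norm is at least $1$. This contradiction proves the claim.

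By Claim 5 the Gauss map sends $H$ into a hemisphere, so it turns strictly monotonically along $\mathbb R$. Each $X(I_k)$ is therefore a locally convex, properly embedded plane curve. Its tangent turns from $-d_k$ to $d_{k+1}$ through an angle $\beta_k\in(0,\pi]$, in a sense independent of $k$.

Thus $d_{k+1}$ is obtained from $d_k$ by a rotation of angle $\pi-\beta_k<\pi$, always in the same sense. All the $d_k$ lie in a closed half-circle, so they are in monotone order. They are the directions of Lemma 7, with the same multiplicities. Hence, up to congruence, the $P_k$ are the consecutive vertices of $\Omega$, with inner angles $\beta_k$.

The map $Y$ is a local diffeomorphism, since its Jacobian is $N_3$. By the Cauchy–Riemann equations, its inward derivative on $I_k$ is the tangent vector of $X(I_k)$, which points from $P_k$ into $\Omega$. Near $p_k$, $Y$ approaches the edge $[P_{k-1},P_k]$ from the same side. So a one-sided neighborhood of $\mathbb R$ lies in a single component $H'$ of $Y^{-1}(\Omega)$.

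We claim that segments of $\Omega$ lift to $H'$. Otherwise there is a path $\gamma$, leaving every compact subset of $H$, whose image has finite length and converges in $\Omega$. Since $Y$ is 1-Lipschitz for the intrinsic metric, $\gamma$ stays at positive distance from the symmetry curves. So it goes to infinity in $M$.

Moreover $\int_\gamma|N_3|\,ds<\infty$, so $N_3\to0$ along $\gamma$ by the curvature bound. In a limit of translates, $N_3$ has a zero near which it does not change sign, so it vanishes identically on that component. By Lemma 3, $\gamma$ ends at a puncture. Then $Y(\gamma)$ approaches $\partial\Omega$, a contradiction.

Hence $Y:H'\to\Omega$ is a diffeomorphism, and the conjugate of $X(H')$ is a minimal graph over $\Omega$. Its conjugate function is $\pm x_3$, which is bounded and changes by $\pm1$ alternately along the edges. By the boundary value criterion of Jenkins and Serrin (see [MRT, §2]), the graph takes the values $\pm\infty$ alternately. By the uniqueness in [MRT, Proposition 1], $M$ is congruent to $M_\Omega$. ∎

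## 7. Appendix

We first check (5) and (6). Put $a=\pm\cosh q$, $b=\pm\sinh q$ and $w=q'/2$. Then
$$h=w+a,\qquad a^2-b^2=1,\qquad a'=2bw,\qquad b'=2aw.$$
Differentiating $q'=2(h-a)$ twice gives
$$q'''=2h''-4bh'-8aw^2+8b^2w.$$
So (4) becomes
$$q_t=q'''-4w^3-12a^2w=2h''-4bh'-(4h^2+8)w .$$
Multiplying by $g$ gives the second equation of (5). For the first,
$$h_t=\tfrac12q_t'+bq_t=h'''-\big(4(h+a)w+4b^2+2h^2+4\big)h'=h'''-6h^2h',$$
since $(h+a)w=h^2-a^2$. Equation (6) follows from
$$\big(g(q''-\tfrac12q'^2)\big)'=g\big(q'''-\tfrac12q'^3\big),\qquad 6\cosh^2q=\tfrac32(g+g^{-1})^2.$$

Finally, we recall a classical elementary fact.

**Lemma 8.** *A sum of $2m+1$ unit vectors in a closed half-plane has norm at least $1$.*

*Proof.* Order the vectors by angle and project onto the middle one. Pair each vector before it with a vector after it. The two angles they make with the middle vector add up to at most $\pi$, so their cosines have nonnegative sum. ∎
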